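# Sharp Zarankiewicz bounds for Boolean combinations of 1-semi-equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a $K_{t,t}$-free Boolean combination of $s$ $(k,1)$-semi-equations, with $n$ vertices on each side, has
$$O_{k,s}\Big(tn\big(\log(n/t)/\log\log(n/t)\big)^{s-1}\Big)$$
edges. This is optimal in both $n$ and $t$. We also give finer bounds in terms of the numbers of positive and negated semi-equations. Along the way we show that every $(k,1)$-semi-equation is a union of boundedly many $(2,1)$-semi-equations, which solves a problem of Chernikov and Mennen.

## 1. Introduction

A relation $R\subseteq X\times Y$ has fibres $R_y=\{x:(x,y)\in R\}$. It is a *$(k,1)$-semi-equation* if, among any $k$ fibres with a common point, two are comparable under inclusion. We call $(2,1)$-semi-equations *laminar*. We call a relation *nested* if its fibres form a chain.

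We identify relations with bipartite graphs and write $|G|$ for the number of edges. Let $z_t^R(m,n)$ be the largest size of a $K_{t,t}$-free graph $R\cap(A\times B)$ with $|A|=m$ and $|B|=n$. A *conjunction of type $(d,d')$* is a relation
$$R_1\wedge\dots\wedge R_d\wedge\neg R'_1\wedge\dots\wedge\neg R'_{d'},$$
where all $R_i$ and $R'_j$ are $(k,1)$-semi-equations. Let $Z_{k,d,d'}(m,n;t)$ be the maximum of $z_t^R(m,n)$ over such conjunctions. Logarithms have base 2 unless indicated.

### Previous results

Almost linear bounds for these relations were asked for in [CS]. They were proved independently in two papers.

* Tong [T] proved $Z_{k,d,0}(n,n;t)=O(t^2n\log^{2d-2}n)$, and $Z_{k,d,d'}(n,n;t)=O(t^{d'+1}n\log^{2d+d'-1}n)$ for $d'>0$.
* Gou, Mirabi, Mittal, Tran and Yang [GMMTY] proved $z_t^R(n,n)=O_{k,s,t}(n\log^{(s-1)\min(k-1,2)}n)$ for Boolean combinations of $s$ $(k,1)$-semi-equations.

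More is known for $k=2$. The fibres of a laminar relation are intervals in a suitable order, so the point–box bound $O(tn(\log n/\log\log n)^{s-1})$ of Chan and Har-Peled [CH] applies. For lower bounds for boxes, see [Ch, BCSTT, To].

Chernikov and Mennen showed that a laminar relation is an intersection of two *basic* relations, that is, relations of the form $f(x)<g(y)$ [CM, Proposition 2.23]. They asked whether every $(k,1)$-semi-equation is a Boolean combination of basic relations [CM, Problem 2.25]. Both [T] and [GMMTY] leave this open.

For intersections of $D$ basic relations, the Zarankiewicz bound is linear when $D\le3$ and superlinear when $D\ge4$; see [COZ]. Dyadic decomposition then gives $O(tn\log^{D-3}n)$ for $D\ge3$. This is the best earlier exponent I know.

### New results

Throughout, $k\ge2$, $t\ge2$, $m\ge n\ge4t$ and $\nu=n/t$. Implied constants never depend on $m$, $n$ or $t$.

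**Theorem 1.** Every Boolean combination $R$ of $s\ge1$ $(k,1)$-semi-equations satisfies
$$z_t^R(n,n)=O_{k,s}\left(tn\left(\frac{\log\nu}{\log\log\nu}\right)^{s-1}\right).$$
For all $s,t,n$, this bound is attained up to the implied constant by a conjunction of $s$ laminar relations.

**Theorem 2.** Fix $k,d,d'$. Put $D=2d+d'$ and $h=\lfloor D/2\rfloor$, and assume $h\ge1$. Write $Z=Z_{k,d,d'}(m,n;t)$ and
$$\xi=\frac mn\log\nu,\qquad \Phi=1+\frac{\log\nu}{\log\xi}.$$

* (a) $Z=\Omega(tm\,\Phi^{h-1})$.
* (b) $Z=\Theta(tm\,\Phi^{h-1})$ if $d'=0$, and also if $m\ge n\log^{D+1}\nu$.
* (c) $Z=O(tm\log^{h-1}\nu)$ if $d'\le6$.
* (d) $Z=O(tm\log^{(D-1)/2}\nu)$ for all $d,d'$.

For $m=n$, fixed $t$ and $k\ge3$, the exponents of $\log n$ compare as follows, ignoring powers of $\log\log n$.

| Case | [T] | [GMMTY] | This paper | Lower bound |
|---|---|---|---|---|
| $d'=0$ | $2d-2$ | $2d-2$ | $d-1$ | $d-1$ |
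| $1\le d'\le6$ | $2d+d'-1$ | $2d+2d'-2$ | $d+\lfloor d'/2\rfloor-1$ | $d+\lfloor d'/2\rfloor-1$ |
| $d'\ge7$ | $2d+d'-1$ | $2d+2d'-2$ | $d+(d'-1)/2$ | $d+\lfloor d'/2\rfloor-1$ |

Thus Tong's exponent is at least halved in every case, and the dependence on $t$ becomes linear. Parts (c) and (d) also improve the exponent $D-3$ for intersections of $D$ basic relations, for every $D\ge5$.

I do not determine the exact exponent for an individual type with $d'\ge7$ when $m=n$. The remaining gap is $1/2$ for even $d'$ and $1$ for odd $d'$. It does not affect the optimality of Theorem 1.

The following structure theorem explains why $k$ affects only the constants.

**Theorem 3.** Let $R\subseteq X\times Y$ be a $(k,1)$-semi-equation.

* (a) $R$ is a union of $2^{k-2}((k-1)!)^2$ laminar relations.
* (b) There is $c_k>0$, depending only on $k$, with the following property. If $X$ and $Y$ are finite, there is a random nested relation $F$, always disjoint from $R$, that contains each given pair outside $R$ with probability at least $c_k$.

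By [CM, Proposition 2.23], part (a) answers [CM, Problem 2.25] affirmatively. As in that proposition, the pieces are not claimed to be definable.

Section 2 proves Theorem 3, and Section 3 uses it to reduce the upper bounds to points and boxes. Section 4 proves new incidence bounds for orthants. Section 5 deduces Theorems 1 and 2.

## 2. The structure of semi-equations

For an element $y$ of a finite poset $P$, write ${\uparrow}y=\{z:z\ge y\}$. Call $P$ *$w$-narrow* if every ${\uparrow}y$ has width at most $w$.

Let $R$ be a $(w+1,1)$-semi-equation on finite sets. Let $P_R$ be the poset of its distinct nonempty fibres, ordered by inclusion. For $x\in X$, let $U_x\subseteq P_R$ be the set of fibres containing $x$. Each $U_x$ is an up-set of width at most $w$. Every principal up-set lies in some $U_x$, so $P_R$ is $w$-narrow.

### Levels and blocks

Let $P$ be $w$-narrow, with $w\ge1$. Write $y\ll z$ if $y<z$ and the closed interval $[y,z]$ contains an antichain of size $w$. Let $\rho(y)$ be the largest $r$ for which there is a sequence
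$$y=y_r\ll y_{r-1}\ll\dots\ll y_0. \tag{1}$$
In a longest such sequence, $\rho(y_j)=j$ for all $j$. Since $x\le y\ll z$ implies $x\ll z$, we have $\rho(x)\ge\rho(y)$ whenever $x\le y$. The sets $P_r=\rho^{-1}(r)$ are the *levels* of $P$.

For each $y\in P_r$, choose a maximal element $\tau(y)\ge y$ of $P_r$. The nonempty fibres of $\tau$ are the *blocks*.

**Lemma 4.**

1. If $U$ is an up-set of width at most $w$ and $y\in U$, then $U\cap P_r={\uparrow}y\cap P_r$ for all $r\le\rho(y)-2$.
2. Each block is a singleton if $w=1$, and is $(w-1)$-narrow if $w\ge2$.
3. An up-set of width at most $W$ meets at most $W$ blocks in each level.

*Proof.* For the first statement, let $v\in U$ have $\rho(v)\le\rho(y)-2$. Choose $z$ with $y\ll z$ and $\rho(z)=\rho(y)-1$, and choose an antichain of size $w$ in $[y,z]$. This antichain lies in $U$, so $v$ is comparable to one of its elements $a$. If $v\le a$, then $v\le z$ and so $\rho(v)\ge\rho(z)$, which is false. Hence $v\ge a\ge y$. The reverse inclusion holds because $U$ is an up-set.

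For the second statement, the elements above $y$ in its block lie in $[y,\tau(y)]$. We cannot have $y\ll\tau(y)$, because both lie in one level. So either $y=\tau(y)$ or this interval has width less than $w$. The latter is impossible when $w=1$.

For the third, an up-set meeting a block contains its top element. The tops of the blocks of one level form an antichain. ∎

### Proof of Theorem 3(a)

First let $X$ and $Y$ be finite. Put $w=k-1$ and $\Lambda_w=2^{w-1}(w!)^2$. We induct on $w$; the case $w=1$ is trivial. Let $w\ge2$ and $P=P_R$. Repeating fibres or adding empty ones preserves laminarity, so we may assume $Y=P$.

By Lemma 4(2), the order relation $\{(p,y):p\le y\}$ on each block is a $(w,1)$-semi-equation. Apply induction to each block and take unions over the blocks. This gives laminar relations $T_1,\dots,T_{\Lambda_{w-1}}\subseteq P\times P$ whose union is
$$\{(p,y):p\le y,\ \text{and $p,y$ lie in the same block}\}.$$

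Fix $x\in X$ and a level $r$. By Lemma 4(3), at most $w^2$ elements are minimal in $U_x\cap Q$ for some block $Q\subseteq P_r$. List them as $p_1(x,r),p_2(x,r),\dots$, following a fixed enumeration of $P$. This list depends only on $U_x\cap P_r$.

For $\varepsilon\in\{0,1\}$, $i\le w^2$ and $j\le\Lambda_{w-1}$, let $S^{\varepsilon,i,j}$ consist of the pairs $(x,y)$ such that
$$\rho(y)\equiv\varepsilon\pmod2,\qquad p_i(x,\rho(y))\text{ exists},\qquad \big(p_i(x,\rho(y)),y\big)\in T_j.$$
These $2w^2\Lambda_{w-1}=\Lambda_w$ relations have union $R$.

Let $S$ be one of them, and suppose $x\in S_y\cap S_z$. We show that $S_y$ and $S_z$ are comparable.

If $\rho(y)=\rho(z)=r$, then $S_y$ and $S_z$ are the preimages of two intersecting fibres of $T_j$ under the partial map $p_i(\cdot,r)$. So they are comparable.

Otherwise, by parity, we may assume $r:=\rho(z)\le\rho(y)-2$. Let $x'\in S_y$. Both $U_x$ and $U_{x'}$ contain $y$, so Lemma 4(1) gives
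$$U_{x'}\cap P_r={\uparrow}y\cap P_r=U_x\cap P_r.$$
Hence $p_i(x',r)=p_i(x,r)$, and so $x'\in S_z$. Thus $S_y\subseteq S_z$.

For infinite relations, introduce a propositional variable for each statement "$(x,y)$ belongs to the $j$th piece". The requirement that the union is $R$ is a condition on each pair separately. A failure of laminarity is witnessed by two fibres and three points. So the finite case and propositional compactness give the result. ∎

### Complements

The next lemma is in the spirit of fractional poset dimension [BS].

**Lemma 5.** For all $w,W\ge1$ there is $c(w,W)>0$ with the following property. Every finite $w$-narrow poset $P$ has a random linear order $\prec$ such that, for every up-set $U$ of width at most $W$ and every $y\notin U$,
$$\Pr[\,y\prec u\text{ for all }u\in U\,]\ge c(w,W).$$

*Proof.* We induct on $w$. By Lemma 4(2), each block has such a random order with constant $c'$. Here $c'=1$ if $w=1$, and $c'=c(w-1,W)$ otherwise.

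*Ordering one level.* Order the blocks of $P_r$ uniformly at random, and use these random orders inside the blocks. Make all choices independently, and call the result $\prec_r$. Let $U$ be an up-set of width at most $W$, and let $v\in P_r\setminus U$. By Lemma 4(3), the block of $v$ precedes all other blocks meeting $U\cap P_r$ with probability at least $1/(W+1)$. Therefore
$$\Pr[\,v\prec_r u\text{ for all }u\in U\cap P_r\,]\ge\gamma:=\frac{c'}{W+1}. \tag{2}$$

*Combining the levels.* Independently declare each level *active* with probability $1/2$. If level $r$ is active and meets ${\uparrow}z$, let $\kappa_r(z)$ be the $\prec_r$-least element of ${\uparrow}z\cap P_r$. Otherwise let $\kappa_r(z)=\infty$, a symbol placed after all of $P_r$. Define $\prec$ by ordering the vectors
$$\kappa(z)=(\kappa_0(z),\kappa_1(z),\dots)$$
lexicographically, breaking ties arbitrarily.

Fix $U$ and $y\notin U$. Let $x_1,\dots,x_j$ be the minimal elements of $U$, so $j\le W$. If $u\ge x_i$, then $\kappa(u)\ge\kappa(x_i)$ in every coordinate. It therefore suffices to have $\kappa(y)$ lexicographically smaller than every $\kappa(x_i)$.

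Fix a longest sequence (1) starting at $y$. Let $r_i$ be the least $r$ with $y_r\notin{\uparrow}x_i$; it exists because $y\notin U$. Then:

* $y_r\notin{\uparrow}x_i$ for $r_i\le r\le\rho(y)$;
* ${\uparrow}x_i\cap P_r={\uparrow}y\cap P_r$ for $0\le r\le r_i-3$.

The second point follows from Lemma 4(1), since both up-sets contain $y_{r_i-1}$.

With probability at least $2^{-2W-1}$, level $\rho(y)$ is active and all existing levels of the form $r_i-1$ or $r_i-2$ are inactive. These requirements are compatible because $r_i\le\rho(y)$. Condition on any such set of active levels.

Let $\sigma_i$ be the first active level with $\sigma_i\ge r_i$. Then $\sigma_i\le\rho(y)$, and $\kappa_r(y)=\kappa_r(x_i)$ for all $r<\sigma_i$.

For $r\in\{\sigma_1,\dots,\sigma_j\}$, put $U_r=\bigcup_{i:\sigma_i=r}{\uparrow}x_i$. This is an up-set contained in $U$, and it omits $y_r$. By (2) and independence, with probability at least $\gamma^W$, the element $y_r$ precedes all of $U_r\cap P_r$ for every such $r$. On this event,
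$$\kappa_{\sigma_i}(y)\preceq_{\sigma_i}y_{\sigma_i}\prec_{\sigma_i}\kappa_{\sigma_i}(x_i)\qquad\text{for all }i.$$
So we may take $c(w,W)=2^{-2W-1}\gamma^W$. ∎

*Proof of Theorem 3(b).* Apply Lemma 5 to $P_R$ with $w=W=k-1$. Put $(x,y)$ in $F$ if $R_y$ is empty, or if $R_y$ precedes every element of $U_x$. The fibre $F_y$ shrinks as $R_y$ moves later in $\prec$, so $F$ is nested. It is disjoint from $R$, because $R_y$ does not precede itself. If $(x,y)\notin R$, then $R_y\notin U_x$, so $(x,y)\in F$ with probability at least $c(k-1,k-1)$. ∎

## 3. Reduction to boxes

A *box graph of type $(d,d')$ and range $M$* is a bipartite graph on finite sets $A,B$ of the following form.

* Each $a\in A$ has coordinates $a_1,\dots,a_{d+d'}\in\{0,\dots,M-1\}$.
* Each $b\in B$ has intervals $I_i(b)\subseteq\{0,\dots,M-1\}$, which are initial segments for $i>d$.
* $ab$ is an edge exactly when $a_i\in I_i(b)$ for all $i$.

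Intervals may be empty, and different vertices may carry the same data.

**Lemma 6.** Let $G$ be a conjunction of type $(d,d')$ on sets of sizes $|A|=m$ and $|B|=n$. Then $G$ has a spanning subgraph $H$ which is a box graph of type $(d,d')$ and range $M=\lfloor3\nu\rfloor$, and which satisfies
$$|G|=O_{k,d,d'}(|H|+tm).$$

*Proof.* Replace each positive conjunct by a uniformly random piece from Theorem 3(a). Replace each negated conjunct by the random nested relation from Theorem 3(b). Make these choices independently. The new conjunction is a subgraph of $G$, and each edge survives with probability $\Omega_{k,d,d'}(1)$. Fix an outcome that keeps at least this proportion of the edges.

A finite laminar family consists of intervals in some order of the ground set: traverse its inclusion forest depth first. A nested family consists of initial segments in some order. So the new conjunction is a box graph of type $(d,d')$.

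We now reduce the range, one coordinate at a time. The nonempty intervals have at most $2n$ boundary positions, taken at half-integers and counted with multiplicity. Sort these positions and cut the line at every $t$th one. This divides the points into at most $2\nu+1\le3\nu$ nonempty cells. Each cell has fewer than $t$ boundary positions in its interior.

Replace each point by the index of its cell, and each interval by the set of cells it contains entirely. Initial segments remain initial segments, and no edge is created. Each $a\in A$ loses fewer than $t$ edges per coordinate. ∎

A box graph of type $(0,D)$ is a *dominance graph of dimension $D$*. Its adjacency can be written as
$$a_i<b_i\quad\text{for all }i\in[D],\qquad\text{where }a_i,b_i\in\{0,\dots,M\}.$$
An interval condition consists of two one-sided conditions, one of which can be reflected. So a box graph of type $(d,d')$ is a dominance graph of dimension $2d+d'$ with the same range. The dimension can always be increased by adding a vacuous condition.

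## 4. Incidence bounds for dominance graphs

A *$q$-adic interval* is an integer interval of the form $[cq^j,(c+1)q^j)$, with $c,j\ge0$.

**Proposition 7.** Let $G$ be a $K_{t,t}$-free dominance graph of dimension $D\ge1$ and range $M\ge2$, with $N$ vertices. Then
$$|G|=O_D\big(tN\log^{(D-1)/2}M\big).$$
Moreover, $|G|=O(tN)$ if $D\le3$, and $|G|=O(tN\log M)$ if $D\le5$.

The proof records the dyadic scale of each edge in each coordinate. The scale vectors at the two ends of an edge constrain each other. We first isolate this constraint as a finite extremal problem.

### Opposed configurations

Fix an integer $L\ge1$. A *configuration* is a finite set $S\subset[1,L+1)^D$ in which no two points agree in any coordinate. The *pattern* of an ordered pair $(u,v)$ of distinct points is $(J,K)$, where
$$J=J(u,v)=\{i:v_i<u_i\},\qquad K=\{i:\lfloor v_i\rfloor<\lfloor u_i\rfloor\}\subseteq J.$$
There are at most $3^D$ patterns. Reversing the pair replaces $J$ by its complement.

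Patterns $(J,K)$ and $(J',K')$ *clash at $i$* if $i\in J\cap J'\cap(K\cup K')$. They *clash* if they clash at some $i$. Configurations $S,S'$ are *opposed* if every pattern of $S$ clashes with every pattern of $S'$. Let $\mu(D,L)$ be the supremum of $\min(|S|,|S'|)$ over opposed pairs.

**Lemma 8.** We have $\mu(3,L)\le1$, $\mu(5,L)\le2L-1$ and $\mu(D,L)\le(2L)^{(D-1)/2}$.

*Proof.* Let $S,S'$ be opposed. Take distinct $u,v\in S$ and distinct $u',v'\in S'$. The four ways of ordering these two pairs give clashes at four different coordinates. Hence
$$\text{at least four coordinates $i$ have }\lfloor u_i\rfloor\ne\lfloor v_i\rfloor\text{ or }\lfloor u'_i\rfloor\ne\lfloor v'_i\rfloor. \tag{3}$$
This proves $\mu(3,L)\le1$.

*Dimension five.* Suppose $|S|,|S'|\ge2L$. By the same four clashes, every set $J$ occurring in $S$ or $S'$ has size 2 or 3. Let $\Gamma$ and $\Gamma'$ be the graphs on $[5]$ formed by the two-element sets $J$ occurring in $S$ and $S'$ respectively. Both graphs have edges. Each edge of $\Gamma$ shares exactly one vertex with each edge of $\Gamma'$.

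Call $\{i,j\}$ *monotone for $S$* if either every edge of $\Gamma$ contains exactly one of $i,j$, or no edge does. Then coordinates $i$ and $j$ order $S$ in opposite ways or in the same way. So $(\lfloor u_i\rfloor,\lfloor u_j\rfloor)$ takes at most $2L-1$ values on $S$. Define monotone pairs for $S'$ in the same way.

Some pair is monotone for both configurations. An isolated edge of either graph is such a pair. If neither graph has an isolated edge, we may assume $12,13\in\Gamma$. Then $\Gamma'\subseteq\{14,15,23\}$, which forces $\Gamma'=\{14,15\}$. Symmetrically, $\Gamma=\{12,13\}$. Now $\{2,3\}$ is monotone for both.

By pigeonhole, each of $S,S'$ has two points whose floors agree on this common monotone pair. Only three coordinates remain, contradicting (3).

*General dimension.* Suppose $|S|,|S'|>(2L)^{(D-1)/2}$. Write $\bar u=(\lfloor u_1\rfloor,\dots,\lfloor u_{D-1}\rfloor)$.

We first show that $u\mapsto\bar u$ is injective on each configuration. By symmetry, suppose that distinct $u',v'\in S'$ have $\bar u'=\bar v'$. Order them so that $E=J(u',v')\setminus\{D\}$ has size at most $(D-1)/2$. Since $|S|>L^{|E|}$, some distinct $u,v\in S$ have equal floors on $E$. Order them so that $D\notin J(u,v)$. A clash must then occur in $E$, where neither pair changes floor. This is impossible.

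The sums $\bar u+\bar u'$, for $(u,u')\in S\times S'$, take at most $(2L)^{D-1}$ values. So there are distinct pairs with
$$\bar u+\bar u'=\bar v+\bar v'.$$
By injectivity, $u\ne v$ and $u'\ne v'$. After exchanging $(u,u')$ with $(v,v')$ if necessary, $D\notin J(u,v)$. So the patterns of $(u,v)$ and $(u',v')$ do not clash at $D$. At any $i<D$, if one floor decreases then the other increases, so they do not clash at $i$ either. This is a contradiction. ∎

### Proof of Proposition 7

Let $L=\lceil\log(M+1)\rceil$. By Lemma 8, it suffices to prove
$$|G|=O_D\big(tN\mu(D,L)\big). \tag{4}$$

For an edge $e=ab$, let $2^{\ell_i(e)}$ be the length of the smallest dyadic interval containing $a_i$ and $b_i$. Then $\ell_i(e)\in[L]$. For each $i$, choose distinct real numbers
$$x_i(e)\in[\ell_i(e),\ell_i(e)+1)\qquad(e\in G)$$
so that, among edges with equal $\ell_i$, a smaller length $b_i-a_i$ gives a smaller $x_i$. The vectors $x(e)$ form a configuration, so ordered pairs of distinct edges have patterns.

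**Claim.** If $e=ab$, $f=ab'$ and $g=a'b$ are edges but $a'b'$ is not, then the patterns of $(e,f)$ and $(e,g)$ clash.

Indeed, some coordinate $i$ satisfies
$$a_i<b'_i\le a'_i<b_i.$$
The intervals of $f$ and $g$ are proper subintervals of $[a_i,b_i]$. Hence $x_i(f)<x_i(e)$ and $x_i(g)<x_i(e)$. Let $V$ be the smallest dyadic interval containing $a_i$ and $b_i$. If $\ell_i(f)=\ell_i(g)=\ell_i(e)$, then $b'_i$ lies in the upper half of $V$ and $a'_i$ lies in the lower half. This contradicts $b'_i\le a'_i$. So one of the two floors decreases, which proves the claim.

For $e=ab$, let $\Sigma(e)$ be the set of patterns that are taken by $(e,f)$ for at least $t$ edges $f\ne e$ at $a$. Define $\Sigma'(e)$ in the same way using the edges at $b$. Every member of $\Sigma(e)$ clashes with every member of $\Sigma'(e)$. Otherwise the claim gives a $K_{t,t}$.

Colour $e$ by the pair $(\Sigma(e),\Sigma'(e))$. There are at most $4^{3^D}$ colours. Let $H$ be a nonempty colour class, with colour $(\Sigma,\Sigma')$.

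Fix $a\in A$. On the edges of $H$ at $a$, draw an arc $e\to f$ if the pattern of $(e,f)$ is not in $\Sigma$. Every outdegree is at most $3^D(t-1)$. By Turán's theorem, the underlying graph has an independent set of size at least $\deg_H(a)/(2\cdot3^Dt)$. Its vectors form a configuration $S_a$, all of whose patterns lie in $\Sigma$.

Likewise, each $b\in B$ gives a configuration $S_b$ of size at least $\deg_H(b)/(2\cdot3^Dt)$, all of whose patterns lie in $\Sigma'$.

Thus $S_a$ and $S_b$ are opposed for every $a\in A$ and $b\in B$, whether or not $a$ and $b$ are adjacent. Choose $a$ and $b$ of maximum $H$-degree on their respective sides. It follows that on one side all $H$-degrees are at most $2\cdot3^Dt\,\mu(D,L)$. Summing over that side, and then over the colours, proves (4). ∎

### The unbalanced case

**Proposition 9.** Let $G$ be a $K_{t,t}$-free dominance graph of dimension $D\ge2$ and range $M$. Put $h=\lfloor D/2\rfloor$. If $q\ge2$ and $L$ are integers with $q^L>M$, then
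$$|G|\le\binom Dh\,t\,\Big(|A|L^{h-1}+2|B|(qL)^D\Big).$$

*Proof.* For an edge $ab$, let $q^{\ell_i(ab)}$ be the length of the smallest $q$-adic interval containing $a_i$ and $b_i$. Then $\ell_i(ab)\in[L]$. Let $V_i(ab)$ be the $q$-adic interval of length $q^{\ell_i(ab)-1}$ containing $a_i$. It lies entirely below $b_i$.

Group the neighbours $a$ of each $b$ according to $(V_1(ab),\dots,V_D(ab))$. Each $b$ has at most $(qL)^D$ groups.

Let $J\subseteq[D]$ have size $h$. Call the edge $ab$ *$J$-good* if at least $t$ members $a'$ of the group of $a$ satisfy $a'_i\le a_i$ for all $i\notin J$. Call these members *witnesses*. An edge is *bad* if it is not $J$-good for any $J$.

Suppose a group gives $g\ge1$ bad edges. Of any two points, one exceeds the other in at most $h$ coordinates. By averaging, one of these $g$ points, say $a$, has at least $g/2$ of them (including itself) exceeding it in at most $h$ coordinates. Each of these is a witness for some $J$. Since $ab$ is bad, $g/2\le\binom Dh t$. So there are at most $2\binom Dh t|B|(qL)^D$ bad edges.

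Now fix $a$ and $J$, and choose $j\in J$. Suppose $t$ different $J$-good edges at $a$ agree in $\ell_i$ for all $i\in J\setminus\{j\}$. Let $ab$ be one of them with least $\ell_j$. Let $ab'$ be any of them, and let $a'$ be a witness for $ab$.

* For $i\in J$, we have $a'_i\in V_i(ab)\subseteq V_i(ab')$, so $a'_i<b'_i$.
* For $i\notin J$, we have $a'_i\le a_i<b'_i$.

This gives a $K_{t,t}$, a contradiction. Hence $a$ lies in fewer than $tL^{h-1}$ $J$-good edges. Summing over $a$ and $J$ completes the proof. ∎

## 5. Proofs of the main theorems

### Upper bounds in Theorem 2

By Lemma 6, it suffices to bound a $K_{t,t}$-free box graph $G$ of type $(d,d')$ and range $M=\lfloor3\nu\rfloor$, with $|A|=m$ and $|B|=n$.

**Part (d)** is Proposition 7 with $D=2d+d'$.

For parts (c) and (b) we use the standard range-tree decomposition; compare [CH]. Let $q\ge2$ and $L=\lceil\log_qM\rceil$, and fix a coordinate $i$. Partition each $I_i(b)$ into at most $2qL$ $q$-adic intervals. For a $q$-adic interval $V\subseteq[0,q^L)$, let $A_V=\{a:a_i\in V\}$, and let $B_V$ consist of those $b$ whose partition uses $V$. The induced graphs $G[A_V,B_V]$ partition the edges of $G$. They are box graphs with coordinate $i$ removed, and
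$$\sum_V|A_V|\le(L+1)|A|,\qquad\sum_V|B_V|\le2qL|B|. \tag{5}$$

**Part (c).** Take $q=2$. By (5), removing a coordinate costs a factor $O(\log M)$. We remove coordinates as follows and then apply Proposition 7.

| Case | Coordinates removed | Remaining dominance dimension | Total exponent |
|---|---|---|---|
| $d'\le1$ | $d-1$ two-sided | $\le3$ | $d-1$ |
| $d'=2,3$ | $d$ two-sided | $\le3$ | $d$ |
| $d'=4,5$ | $d$ two-sided | $\le5$ | $d+1$ |
| $d'=6$ | $d$ two-sided and one one-sided | $5$ | $d+2$ |

In each row the total exponent is $h-1$.

**Part (b) when $d'=0$.** The case $d=1$ follows from (c). For $d\ge2$ we follow the method of [CH] and show that
$$|G|=O\Big(t\big(mL^{d-1}+nq^{d-1}L^{d-2}\big)\Big). \tag{6}$$
This holds for parts of any sizes, with a constant independent of $q$. By (5), it suffices to treat $d=2$.

For each $b$ with $I_1(b)\ne\emptyset$, take the smallest $q$-adic interval of length at least $q$ that contains $I_1(b)$. Assign $b$ to each of the $q$ children $W$ of this interval. The set $I_1(b)\cap W$ is an initial or a final segment of $W$.

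For each $W$, split the vertices assigned to it into two classes accordingly. Together with $A_W$, each class induces a dominance graph of dimension 3. These graphs cover $G$ and have $O(mL+nq)$ vertices in total. Proposition 7 now gives (6).

Take $q=\lceil\xi^{1/d}\rceil$. Then $L=O(\Phi)$. Also $q^d\le2^d\xi$ and $L\ge(\log\nu)/q$, so $nq^{d-1}\le2^dmL$. Thus (6) gives $|G|=O(tm\Phi^{d-1})$.

**Part (b) when $m\ge n\log^{D+1}\nu$.** Put $\eta=(m/n)^{1/(D+1)}$, so that $\eta\ge\log\nu\ge2$. Apply Proposition 9 with
$$q=\lceil\eta^{1/D}\rceil,\qquad L=\lceil\log_q(M+1)\rceil.$$
Since $L=O(\eta)$, we have $(qL)^D=O(\eta^{D+1})=O(m/n)$. Since $\xi\le\eta^{D+2}$, we also have $L=O(\Phi)$. Hence $|G|=O(tm\Phi^{h-1})$.

### The lower bound in Theorem 2

It suffices to construct a conjunction of $h$ laminar relations. Indeed, the fibres of a finite laminar relation are intervals. Each interval is the complement of the union of an initial and a final segment. So a laminar relation is a conjunction of two negated nested relations. Rewrite $\lfloor d'/2\rfloor$ of the $h$ conjuncts in this way, and add the negation of the empty relation if $d'$ is odd. The result has type $(d,d')$.

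The construction is a version of the low-discrepancy examples of [Ch, To], using polynomials as in Faure's nets [F]. Let $q$ be the least power of 2 with
$$q\ge2h\,\frac mn\log^{h-1}\nu,$$
and put $r=\lfloor\log_q\nu\rfloor$. Then $\log q=O(\log\xi)$, so $\Phi=O(r+1)$.

If $r=0$, take $t-1$ full fibres and make all other fibres empty. This laminar relation is $K_{t,t}$-free and has $(t-1)m$ edges, which suffices.

Let $r\ge1$. The *points* are the $q^r$ polynomials in $\mathbb F_q[X]$ of degree less than $r$. Fix distinct $\alpha_1,\dots,\alpha_h\in\mathbb F_q$. The *lines* are the sets
$$f+\mathbb F_q\cdot\prod_{i=1}^h(X-\alpha_i)^{j_i},\qquad j_i\ge0,\quad j_1+\dots+j_h=r-1,$$
where $f$ is a point. Each point lies on $\Delta=\binom{r+h-2}{h-1}$ lines, and there are $\Delta q^{r-1}$ lines. Note that
$$\frac{r^{h-1}}{(h-1)!}\le\Delta\le r^{h-1}\le\log^{h-1}\nu.$$
Distinct affine lines share at most one point, so the incidence graph is $K_{2,2}$-free.

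The displayed line is the intersection, over $i\in[h]$, of the sets of points congruent to $f$ modulo $(X-\alpha_i)^{j_i}$. For fixed $i$, residue classes modulo powers of $X-\alpha_i$ form a laminar family. Hence incidence is a conjunction of $h$ laminar relations.

Replace every point and every line by $t-1$ copies. The resulting graph is $K_{t,t}$-free. Take $\lfloor m/((t-1)q^r)\rfloor\ge1$ disjoint copies of it. There are now between $m/2$ and $m$ points, and at most $m\Delta/q\le n$ lines. Add isolated vertices to reach sizes $m$ and $n$. All these operations preserve being a conjunction of $h$ laminar relations. The number of edges is at least
$$\tfrac12(t-1)m\Delta=\Omega(tm\Phi^{h-1}).$$
This proves (a), and completes the proof of (b) and of Theorem 2. ∎

### Proof of Theorem 1

For $m=n$ we have $\Phi=\Theta(\log\nu/\log\log\nu)$. The relation $R$ is a union of at most $2^s$ conjunctions of types $(d,d')$ with $d+d'=s$. Wherever $R$ is $K_{t,t}$-free, so is each of these conjunctions. We bound them separately.

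* If $d'=0$, apply Theorem 2(b).
* If $d'\ge1$ and $s\ge2$, apply Theorem 2(c) for $d'\le6$ and Theorem 2(d) for $d'\ge7$. Both give $O(tn\log^{s-2}\nu)$, which is $O(tn\Phi^{s-1})$.
* The remaining type $(0,1)$ is a special case of type $(0,2)$, for which Theorem 2(c) gives $O(tn)$.

Summing proves the upper bound. Optimality is Theorem 2(a) with $k=2$ and type $(s,0)$. ∎
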